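\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proof}{\smallbreak\noindent{\bf Proof.~}}{\hfill$\square$\par\medbreak}
\newenvironment{proofof}[1]{\medbreak\noindent{\bf Proof of~#1.~}}{\hfill$\square$\par\medbreak}
\def\bZ{\mathbb{Z}}
\def\bF{\mathbb{F}}
\def\Aut{\mathrm{Aut}}
\def\SL{\mathrm{SL}}
\def\Aff{\mathrm{Aff}}
\def\St{\mathrm{St}}
\def\wh{\widehat}
\title{On a free pro-$p$ group of transformations\\ defined by an automaton}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\maketitle

\begin{abstract}
For every prime $p$ we construct a finite automaton whose states form a basis
of a non-Abelian free pro-$p$ group of automorphisms of a rooted tree. We also
realize the pro-$p$ completions of many graph products as closures of groups
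defined by automata.
\end{abstract}

\section{Introduction}\label{main}

Let $A=(Q,X,\phi,\psi)$ be a finite Mealy automaton with the set of states
$Q$, the alphabet $X$, the transition function $\phi:Q\times X\to Q$, and the
output function $\psi:Q\times X\to X$. A state $q$ acts on the rooted tree
$X^*$ of finite words by the rule
$A_q(\xi w)=\psi(q,\xi)A_{\phi(q,\xi)}(w)$. If all $A_q$ are invertible, they
generate a subgroup $G(A)$ of the profinite group $\Aut(X^*)$. Such an
automaton is called {\em bireversible\/} if the transitions with any given
input letter form a permutation of $Q$, and so do the transitions with any
given output letter.

It took a long time to find automata for which $G(A)$ is a non-Abelian free
group. The first examples are due to Glasner and Mozes \cite{GM}. Then
M.~Vorobets and Y.~Vorobets \cite{VV} proved that the three states of an
automaton of Aleshin \cite{A} are free generators. Further series were
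obtained in \cite{SVV}.

Freeness means that each nontrivial reduced word in the states moves a vertex.
It says little about the finite groups induced on the levels of the tree, or
about their inverse limit, the closure $\overline{G(A)}$. This closure can be
very far from free. The examples of \cite{GM} are arithmetic, so their
closures are $p$-adic analytic. Recently Kharlampovich and Vdovina \cite{KV}
showed that the Bellaterra automaton, a close relative of Aleshin's, acts by
fractional linear maps over the $2$-adic integers. At the other extreme, the
lattices of Burger and Mozes \cite{BM} lead to closures with commuting
subgroups supported on disjoint subtrees.

In this paper we ask for freeness of the closure itself.

\begin{theorem}\label{main1}
Let $p$ be a prime and $k\ge4$. There is a bireversible automaton $A$ with
$p^k$ states over an alphabet $X$ of $p^{kp+1}$ letters such that $G(A)$ is
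transitive on $X$ and $\overline{G(A)}$ is a free pro-$p$ group with the basis
$A_q$, $q\in Q$.
\end{theorem}

The automaton is explicit; the smallest one has $16$ states and $512$ letters.
The theorem implies that any map from $Q$ to any finite $p$-group extends to a
homomorphism of the permutation group induced on some level of the tree. Thus
$G(A)$ is a free group with the $p$-congruence subgroup property of Garrido
and Uria-Albizuri \cite{GU}, a property that has been studied mainly for
weakly branch groups. We also obtain lattices with unusual local structure.

\begin{corollary}\label{main2}
For every prime $p$ there is a torsion-free irreducible cocompact lattice
$\Gamma\subset\Aut(T_1)\times\Aut(T_2)$, where $T_1,T_2$ are locally finite
regular trees, such that the vertex stabilizers in the closure of the
projection of $\Gamma$ to $\Aut(T_2)$ are non-Abelian free pro-$p$ groups.
\end{corollary}

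The method is not limited to free groups.

\begin{theorem}\label{main3}
Let $\Lambda$ be a graph product of finitely many copies of $(\bZ/p)^k$,
$k\ge4$. There is a bireversible automaton whose states are the nontrivial
elements of the factors and which defines an action of $\Lambda$ that extends
to a faithful continuous action of the pro-$p$ completion of $\Lambda$.
\end{theorem}

Since $\Lambda$ is residually $p$ \cite{Gr}, it is the group defined by this
automaton. If the graph has no induced $4$-cycles then $\Lambda$ is word
hyperbolic \cite{Me}, and for $p=2$ it contains the right-angled Coxeter group
of the graph. By \cite{JS}, the theorem therefore covers hyperbolic groups of
arbitrarily large virtual cohomological dimension.

The closest earlier work concerns commensurators. Bireversible automata
correspond to tree automorphisms that commensurate a free group \cite{MNS,GM}.
Mozes \cite{Mo} proved a congruence subgroup theorem for uniform tree lattices
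in which the whole commensurator is used, whereas an automaton provides only
finitely many commensurations. Barnea, Ershov, Le~Boudec, Reid, Vannacci, and
Weigel \cite{BE} studied compactly generated groups of commensurations of a
free pro-$p$ group and left open whether the free pro-$p$ group has trivial
core in them. Noseda and Snopce \cite[Question 4]{NS} asked whether a free
pro-$p$ group has a faithful self-similar action on the $p$-ary tree. Neither
question requires finitely many states. Under this requirement one cannot use
arbitrary automorphisms of finite index subgroups, since they lengthen words.
We point out the limits of Theorem \ref{main1}: it gives only the ranks $p^k$,
the alphabet has more than $p$ letters, and transitivity is asserted only on
the first level.

The proof studies the kernel $K$ of the action of the pro-$p$ completion. As
in \cite{GM,VV}, the kernel is invariant under the transformations defined by
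the dual automaton. However elements of $K$ are not finite words, so their
orbits cannot be listed. Instead we show that $K$ is invariant under a supply
of transformations, called gates, that reproduces itself on smaller and
smaller open subgroups. Gates are combined by the commutator trick of Maurer
and Rhodes \cite{MR} and Barrington \cite{Ba}. Passing to these subgroups
lowers the degree of an element in the augmentation filtration, in the spirit
of Lazard elimination, and this forces $K=1$.

Section \ref{gate} introduces gates. The automata are constructed in Section
\ref{auto}. In Section \ref{sub} we carry out the descent to subgroups and
prove the theorems.

\section{Gates}\label{gate}

We fix $p$ and $k\ge4$ and let $V=\bF_p^k$. Let $G\cong\SL_{k-1}(\bF_p)$ be
the subgroup of $\SL(V)$ acting on the first $k-1$ coordinates. It preserves
the last coordinate $\ell:V\to\bF_p$. Let $\Aff=V\rtimes\SL(V)$. The groups
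$G$, $\SL(V)$, and $\Aff$ are perfect. The normal closure of a nontrivial
elementary matrix in $\SL(V)$, or in $\Aff$, is the whole group.

Every finitely generated group $H$ is endowed with the pro-$p$ topology, and
$\wh H$ denotes its pro-$p$ completion. All homomorphisms are continuous. If
$H'$ is an open subgroup of $H$ then its pro-$p$ topology is the induced one,
and $\wh{H'}$ is an open subgroup of $\wh H$ (see \cite{RZ}). Continuous
extensions of maps to completions keep their names.

Let $H$ be a {\em graph product\/} of finitely many factors $B_i$, that is,
their free product modulo the relations saying that certain pairs of distinct
factors, called {\em adjacent}, commute. We assume that each factor is either
a copy of $V$ (a {\em finite factor\/}) or an infinite cyclic group
$\langle t_i\rangle$ (a {\em cyclic factor\/}). Let $E_i=V$ or $E_i=\bF_p$,
respectively, and let $\pi_i:H\to E_i$ be the homomorphism that is the natural
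map on $B_i$ and kills the other factors.

A {\em block\/} is a subgroup $P\subset H$ together with a finite perfect
group $S$ of its automorphisms, of one of two kinds.
\begin{itemize}
\item $P$ is a finite factor and $S$ is $\SL(V)$ or $G$.
\item $P=B_u*B_c$, where a finite factor $B_u$ and a cyclic factor $B_c$ are
not adjacent and have the same neighbors, and $S=\Aff$. An element $(b,s)$
acts on $B_u$ by $s$ and sends $t_c$ to $bt_c$ (a {\em left block\/}) or to
$t_cb$ (a {\em right block\/}).
\end{itemize}
A factor is {\em remote\/} from $P$ if it neither lies in $P$ nor is adjacent
to the factors of $P$. A {\em control\/} for $(P,S)$ is a continuous map $f$
from $H$ to a finite set such that
\begin{itemize}
\item[(C1)] $f(xy)=f(x)$ if $y$ lies in a factor that is not remote from $P$;
\item[(C2)] $f(x\,s(y)\,z)=f(xyz)$ for all $x,z\in H$, $y\in P$, $s\in S$.
\end{itemize}
For example, $\pi_j$ is a control if $B_j$ is remote from $P$.

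To a control $\theta:H\to S$ we assign a {\em gate\/} $g_\theta:H\to H$. Write
$x=y_1\dots y_n$, where each {\em syllable\/} $y_i$ lies in $P$ or in one of
the other factors. Then $g_\theta(x)$ is obtained by replacing every syllable
$y_i\in P$ by its image under $\theta(y_1\dots y_{i-1})$. By (C1), the result
is not affected by merging syllables or by interchanging consecutive syllables
from adjacent factors. Hence $g_\theta$ is well defined. If $\theta$ is
constant then $g_\theta$ is an automorphism of $H$, called a {\em constant
gate}.

\begin{lemma}\label{gate1}
Let $\theta,\eta:H\to S$ be controls and $\theta_z(x)=\theta(zx)$. Then
$$
g_\theta g_\eta=g_{\theta\eta},\qquad
g_\theta(zx)=g_\theta(z)g_{\theta_z}(x).
$$
The gate $g_\theta$ has finite order and extends to a homeomorphism of
$\wh H$.
\end{lemma}

\begin{proof}
By (C2), $g_\eta$ does not change the value of $\theta$ on any prefix of a
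word. This gives the first formula, and hence finiteness of the order. The
second formula follows from the definition. Let $N$ be an open normal subgroup
such that $\theta$ is constant on its cosets. Then
$g_\theta(zx)=g_\theta(z)g_\theta(x)$ for $z\in N$. In particular, $g_\theta$
is a homomorphism on $N$, so it extends continuously to every coset of
$\wh N$. The same holds for its inverse.
\end{proof}

Now suppose that $H$ is an open subgroup of a group $\Lambda$ and $K$ is a
closed normal subgroup of $\wh\Lambda$ contained in $\wh H$. A homeomorphism
$\gamma$ of $\wh H$ is {\em admissible\/} if $\gamma(Kx)=K\gamma(x)$ for all
$x$. Admissible homeomorphisms form a group containing the translations. A
control $f$ is {\em available\/} for $(P,S)$ if the gate
$g_{\vartheta\circ f}$ is admissible for every map $\vartheta$ from the range
of $f$ to $S$. Any function of an available control is available.

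\begin{lemma}\label{gate2}
(i) If $f_1$ and $f_2$ are available for $(P,S)$ then so is $(f_1,f_2)$.

(ii) Suppose the constant gates of $(P,S)$ are admissible and $S$ is the
normal closure of a subgroup $S_0$. If $f$ is a control and
$g_{\vartheta\circ f}$ is admissible for all $\vartheta$ with values in $S_0$,
then $f$ is available.
\end{lemma}

\begin{proof}
Let $s_Z$ be the function equal to $s\in S$ on a set $Z$ and to $1$ elsewhere.
A control is available if and only if the gates of $s_Z$ are admissible for
all $s$ and all its fibers $Z$. Statement (i) holds since $S$ is perfect and
$[s_Z,s'_{Z'}]=[s,s']_{Z\cap Z'}$. Statement (ii) follows by conjugating $s_Z$
by constants.
\end{proof}

\begin{lemma}\label{gate3}
Let $B$ be a finite factor. Let $\gamma$ be an admissible gate of a block $P$
not containing $B$, and assume that its control satisfies (C2) for $(B,G)$. If
$f$ is available for $(B,G)$ and $f\circ\gamma$ is a control for $(B,G)$, then
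$f\circ\gamma$ is available.
\end{lemma}

\begin{proof}
Let $\theta=\vartheta\circ f$ take values in $G$. Both
$\gamma g_{\theta\circ\gamma}$ and $g_\theta\gamma$ change the syllables from
$P$ as $\gamma$ does. Both apply $\theta(\gamma(x))$ to a syllable from $B$
that follows a prefix $x$ of the original word. Hence
$g_{\theta\circ\gamma}=\gamma^{-1}g_\theta\gamma$.
\end{proof}

We say that $H$, with its decomposition, is {\em good\/} (for $K$) if the
following conditions hold.
\begin{itemize}
\item[(G1)] For every finite factor $B$, the constants and all $\pi_j$ with
$B_j$ remote from $B$ are available for $(B,\SL(V))$.
\item[(G2)] Every cyclic factor is assigned two distinct finite factors, said
to be {\em attached\/} to it. They form with it a left block and a right
block, and the constant gates of these two blocks are admissible. No finite
factor is attached to two cyclic factors.
\item[(G3)] $\pi_i(K)=0$ for every finite factor $B_i$.
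\end{itemize}

\begin{lemma}\label{gate4}
Let $H$ be good and $P=B_u*B_c$ be one of the blocks in (G2). Then
$\pi_c(K)=0$, and $\pi_j$ is available for $(P,\Aff)$ whenever $B_j$ is remote
from $P$.
\end{lemma}

\begin{proof}
The constant gate $\nu$ of a translation $b\ne0$ preserves $K$, and
$\pi_u(\nu(x))-\pi_u(x)=\pi_c(x)b$. Hence $\pi_c(K)=0$. Gates of $P$ with
values in $\SL(V)$ are gates of $B_u$, so the second claim follows from (G1)
and Lemma \ref{gate2}(ii).
\end{proof}

\section{The automata}\label{auto}

Let $\Lambda=V*\langle t\rangle$. We keep additive notation inside $V$. Let
$\sigma:\Lambda\to V$ be the retraction killing $t$. Its kernel $F$ is open
and is freely generated by the elements $x_a=ata^{-1}$, $a\in V$.

Let $h:\Lambda\to\bZ/p$ be the exponent sum of $t$. In a word in $t^{\pm1}$
and elements of $V$, the {\em height\/} of a syllable is the value of $h$ on
the prefix before it. For $j\in\bZ/p$ let $D_j(x)$ be the sum of the syllables
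from $V$ that have height $j$ in a word representing $x$. Then
$D_j(zx)=D_j(z)+D_{j-h(z)}(x)$.

Take $i\in\bZ/p$ and an $\Aff$-valued function $\eta$ of $p-1$ vectors indexed
by $j\ne i$. We define a map $g_{i,\eta}:\Lambda\to\Lambda$ on words. Given a
syllable, let $(b,s)$ be the value of $\eta$ at $(D_j(x))_{j\ne i}$, where $x$
is the prefix before it. We replace
$$
a\in V\ \text{by}\ s(a)\ \text{and}\ t^{-1}\ \text{by}\ (-b)t^{-1}\
\text{at height } i,\qquad t\ \text{by}\ tb\ \text{at height } i-1,
$$
and keep all other syllables. This respects the relations of $\Lambda$ and
preserves $h$ and $D_j$, $j\ne i$. As in Lemma \ref{gate1},
\begin{equation}\label{eq1}
g_{i,\eta}g_{i,\eta'}=g_{i,\eta\eta'},\qquad
g_{i,\eta}(zx)=g_{i,\eta}(z)\,g_{i-h(z),\eta_z}(x),
\end{equation}
where $\eta_z\bigl((d_j)\bigr)=\eta\bigl((D_j(z)+d_{j-h(z)})\bigr)$, and
$g_{i,\eta}$ extends to a homeomorphism of $\wh\Lambda$ of finite order.

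Let $W=V^{p-1}$ and $D=(D_1,\dots,D_{p-1}):\Lambda\to W$. We regard the
standard basis $e_1,\dots,e_k$ of $V$ as lying in the first summand of $W$.
Let $s_j\in\SL(V)$ be the elementary matrix with the entry $1$ in the position
$(j,j+1)$, indices being taken modulo $k$. Define $\theta:W\to\Aff$ by
$$
\theta(0)=(e_1,1),\qquad \theta(e_j)=(0,s_j)\quad(1\le j\le k),\qquad
\theta=1\ \text{elsewhere}.
$$
The values of $\theta$ generate $\Aff$. We write $\theta(d)=(b[d],s[d])$ and
let $g=g_{0,\theta}$.

The automaton $A$ has the states $x_a$, $a\in V$, and the alphabet
$X=\bZ/p\times W\times V$. Given a state $x_a$ and a letter $\xi=(i,d,c)$, let
$d'$ be obtained from $d$ by adding $a$ to the coordinate $i$ and subtracting
$a$ from the coordinate $i+1$; an operation on the missing coordinate $0$ is
skipped. Put
$$
a_1=\begin{cases}s[d]a,&i=0,\\ a,&i\ne0,\end{cases}\qquad
a_2=\begin{cases}b[d']-s[d']a,&i=-1,\\ -a,&i\ne-1,\end{cases}
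$$
$$
\phi(x_a,\xi)=x_{c+a_1},\qquad \psi(x_a,\xi)=(i+1,\,d',\,c+a_1+a_2).
$$
The state and the output letter determine $i$, $d$, and then $c$, so $A$ is
invertible. For a fixed input letter the map $a\mapsto c+a_1$ is bijective.
For a fixed output letter $(i+1,d',c')$ the new state has index $c'-a_2$,
which is again a bijective function of $a$. Thus $A$ is bireversible. Letting
$x_a$ act as $A_{x_a}$, we get a right action $w\mapsto w^y$ of $F$ on $X^*$.

Let $N=\{x\in\Lambda: h(x)=0,\ D(x)=0\}$. This is an open subgroup containing
$V$, and $(h,D)$ identifies $N\backslash\Lambda$ with $\bZ/p\times W$. By
(\ref{eq1}), $g(zx)=g(z)g(x)$ for $z\in N$, and $g$ restricts to an
automorphism of $N$. Let $F_1=\{y\in F\cap N:\ g(y)\in F\}$, an open subgroup
of $F$. For $x\in F$ put
$$
\xi(x)=\bigl(h(x),D(x),\sigma(g(x))\bigr)\in X,\qquad
\bar g(x)=g(x)\,\sigma(g(x))^{-1}\in F.
$$

\begin{lemma}\label{auto1}
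We have $\sigma(g(F\cap N))=V$ and $\xi(F)=X$. For all $x,y\in F$ and
$w\in X^*$,
\begin{equation}\label{eq2}
(\xi(x)\,w)^y=\xi(xy)\,w^{\bar g(x)^{-1}\bar g(xy)}.
\end{equation}
In particular, $F$ is transitive on $X$, the stabilizer of $\xi(1)$ is $F_1$,
and $(\xi(1)w)^y=\xi(1)w^{g(y)}$ for $y\in F_1$.
\end{lemma}

\begin{proof}
Let $y=te_jt^{-1}$ and $z=aya^{-1}y^{-1}$, where $a\in V$. Then
$z\in F\cap N$ and $\sigma(g(z))=a-s_ja$. These vectors span $V$. Since
$\Lambda=NF$, the first two coordinates of $\xi$ take all values on $F$. Left
multiplication by $z\in F\cap N$ preserves them and adds $\sigma(g(z))$ to the
third one. So $\xi$ is onto.

Let $\xi(x)=(i,d,c)$. By the definition of $g$, we have $D(xx_a)=d'$ and
$g(xx_a)=g(x)a_1ta_2$. Hence $\xi(xx_a)=\psi(x_a,\xi(x))$ and
$\bar g(x)^{-1}\bar g(xx_a)=x_{c+a_1}$. This is (\ref{eq2}) for $y=x_a$. The
elements $y$ satisfying (\ref{eq2}) for all $x$ and $w$ form a group.
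\end{proof}

\begin{proposition}\label{auto2}
The action of $F$ on $X^*$ extends continuously to $\wh F$. Its kernel $K$ is
normal in $\wh\Lambda$, and $\Lambda$ has an open subgroup that is good for
$K$.
\end{proposition}

\begin{proof}
Let $\St(n)\subset F$ be the pointwise stabilizer of $X^n$. By Lemma
\ref{auto1}, $\St(n+1)$ is the normal core of $\{y\in F_1: g(y)\in\St(n)\}$.
By induction, all $\St(n)$ are open. So the action extends to $\wh F$, and $K$
is the intersection of the closures of the groups $\St(n)$. Consequently
$K\subset\wh N$ and $g(K)\subset K$. As $g$ has finite order, $g(K)=K$. Then
$K$ is normalized by $F$ and by $g(F\cap N)$, which together generate
$\Lambda$ by Lemma \ref{auto1}. Thus $K$ is normal in $\wh\Lambda$. Moreover,
$g(Kx)=Kg(x)$, that is, $g$ is admissible on $\wh\Lambda$.

Let $\Theta$ be the set of all $\eta:W\to\Aff$ such that $g_{0,\eta}$ is
admissible. By (\ref{eq1}), it is a group invariant under translations of the
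argument. It contains $\theta$, so evaluation at $0$ maps $\Theta$ onto
$\Aff$. Let $\theta_j(d)=\theta(e_j+d)$. A nonzero vector in the support of
$\theta_j$ has a nonzero $e_j$-coordinate and at most two nonzero coordinates.
Hence $[[\theta_1,\theta_2],\theta_3]$ is supported at $0$. Its value there is
a nontrivial elementary matrix with the off-diagonal entry in the position
$(1,4)$. Taking conjugates, we see that $\Theta$ contains all functions
supported at $0$. So it contains all functions. Using (\ref{eq1}) with $z$ a
power of $t$, we conclude that every $g_{i,\eta}$ is admissible.

The group $H=\ker h$ is the free product of $B_i=t^iVt^{-i}$, $0\le i<p$, and
$\langle t^p\rangle$. On $H$ we have $\pi_i=D_i$. If $\eta$ takes values in
$\SL(V)$ then $g_{i,\eta}$ restricts to the gate of $B_i$ with the control
$\eta\circ(\pi_j)_{j\ne i}$. So the constants and the maps $\pi_j$, $j\ne i$,
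are available for $B_i$. If $\eta$ is a constant translation $b$ then
$g_{0,\eta}$ and $g_{p-1,\eta}$ fix all $B_i$ and send $t^p$ to $t^pb$ and to
$(t^{p-1}bt^{1-p})t^p$, respectively. Thus (G2) holds with the attached factors
$B_0$ and $B_{p-1}$. Since $D_1(K)=0$ and $K$ is normalized by $t$, (G3)
holds.

It remains to check that the projection $\pi:H\to\bF_p$ of the cyclic factor
is available for $B_i$. Choose an attached factor $B_u\ne B_i$, a vector $b$
with $\ell(b)=1$, and let $\nu$ be the constant gate of the translation $b$
for the corresponding block. Then $\pi=\ell\pi_u\circ\nu-\ell\pi_u$. By Lemmas
\ref{gate3} and \ref{gate2}(i), $\pi$ is available for $(B_i,G)$. By Lemma
\ref{gate2}(ii), it is available for $(B_i,\SL(V))$.
\end{proof}

The automaton for Theorem \ref{main3} is simpler. Let now $\Lambda$ be a graph
product of finite factors $B_v\cong V$. Let $x\mapsto[x]$ be the map onto its
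Abelianization $M=\bigoplus_vE_v$. The states are the nontrivial elements of
the factors. The letters are the triples $(v,\vartheta,d)$, where $d\in M$ and
the function $\vartheta:M\to\SL(V)$ depends only on the coordinates of the
factors remote from $B_v$. On reading $(v,\vartheta,d)$, a state $y$ outputs
$(v,\vartheta,d+[y])$. It passes to $\vartheta(d)y$ if $y\in B_v$ and stays
unchanged otherwise. Since $\vartheta(d)=\vartheta(d+[y])$ for $y\in B_v$,
this automaton is bireversible.

\begin{proposition}\label{auto3}
This automaton defines an action of $\Lambda$ that extends continuously to
$\wh\Lambda$. The group $\Lambda$ is good for the kernel $K$ of the extended
action.
\end{proposition}

\begin{proof}
Let $\gamma_{v,\vartheta,d}$ be the gate of $B_v$ with the control
$x\mapsto\vartheta(d+[x])$. A word in the states representing $x\in\Lambda$
sends the letter $(v,\vartheta,d)$ to $(v,\vartheta,d+[x])$ and acts on the
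rest of the input as a word representing $\gamma_{v,\vartheta,d}(x)$. By
induction on the length of the input, we get an action of $\Lambda$. The gates
$\gamma_{v,\vartheta,d}$ restrict to automorphisms of
$\St(1)=[\Lambda,\Lambda]$, and $\St(n+1)$ consists of the elements of
$\St(1)$ that all of them send into $\St(n)$. Hence every $\St(n)$ is open,
(G3) holds, and each of these gates maps $K$ into $K$. Having finite order,
they map $K$ onto $K$, and so they are admissible by Lemma \ref{gate1}. This
is (G1), while (G2) is vacuous.
\end{proof}

\section{Subgroups and degrees}\label{sub}

In this section $\Lambda$ and $K$ are as in Section \ref{gate}. Both theorems
will follow from the next statement.

\begin{proposition}\label{sub1}
If $\Lambda$ has an open subgroup that is good for $K$ then $K=1$.
\end{proposition}

We first show how to get new good subgroups. Let $H$ be good, and let $B_w$ be
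a cyclic factor or an unattached finite factor. Put $H'=\ker\pi_w$. By (G3)
and Lemma \ref{gate4}, $K\subset\wh{H'}$. Choose representatives $r_e\in B_w$,
$e\in E_w$, namely, $r_e=e$ if $B_w$ is finite and $r_e=t_w^e$, $0\le e<p$, if
it is cyclic. Put $B_{i,e}=r_eB_ir_e^{-1}$ for $i\ne w$. If $B_i$ is adjacent
to $B_w$ then all these copies coincide.

The group $H$ is the amalgamated product of $B_w\times C$ and
$H_-=\langle B_i:i\ne w\rangle$ over the subgroup $C$ generated by the
neighbors of $B_w$. Hence $H'$ is the amalgamated product over $C$ of
$(B_w\cap H')\times C$ and the groups $r_eH_-r_e^{-1}$. So $H'$ is a graph
product of the groups $B_{i,e}$ and, if $B_w$ is cyclic,
$\langle t_w^p\rangle$. The factor $B_{i,e}$ is adjacent to $B_{j,e}$ when
$B_i$ is adjacent to $B_j$, the factor $\langle t_w^p\rangle$ is adjacent to
the neighbors of $B_w$, and there are no other adjacencies. Let $\pi_{i,e}$ be
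the projection corresponding to $B_{i,e}$.

If $B_u$ is attached to $B_c$ with $c\ne w$, we attach $B_{u,e}$ to $B_{c,e}$
on the same side. If $B_u$ is attached to $B_w$ on the left (resp. right), we
attach $B_{u,p-1}$ (resp. $B_{u,0}$) to $\langle t_w^p\rangle$ on the same
side. The next three lemmas show that $H'$ is good.

\begin{lemma}\label{sub2}
Let $(P,S)$ be a block of $H$ that does not contain $B_w$ and is either a
finite factor or one of the blocks in (G2). If $f$ is available for $(P,S)$
then $x\mapsto f(xr_e)$ is available for the block $(r_ePr_e^{-1},S)$ of $H'$.
\end{lemma}

\begin{proof}
Conditions (C1) and (C2) follow from the description of $H'$. Gates of $P$
preserve $\pi_w$, so they preserve $H'$. If $B_w$ is adjacent to $P$ then
$r_ePr_e^{-1}=P$ and $f(xr_e)=f(x)$, and we simply restrict the gates to $H'$.
Otherwise $\pi_w$ is available for $(P,S)$ by (G1) or Lemma \ref{gate4}, and
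then so is $(f,\pi_w)$. Take the admissible gate whose control equals
$\vartheta\circ f$ where $\pi_w=e$ and equals $1$ elsewhere. Consider a
syllable $r_{e'}yr_{e'}^{-1}$, $y\in P$, that follows a prefix $x\in H'$. The
gate applies $\vartheta(f(xr_e))$ to $y$ if $e'=e$, and keeps $y$ otherwise.
Thus its restriction to $H'$ is the required gate.
\end{proof}

\begin{lemma}\label{sub3}
The constant gates of the finite factors of $H'$ are admissible, and $H'$
satisfies (G2) and (G3).
\end{lemma}

\begin{proof}
Lemma \ref{sub2} with constant $f$ gives the first claim. It also gives (G2)
except for the translation gates of $\langle t^p\rangle$, where $t=t_w$.

Let $B_u$ be attached to $B_w=\langle t\rangle$ on the left. Let $\nu$ be the
constant gate $t\mapsto bt$ of $H$, and put $b_i=t^ibt^{-i}$. On $H'$, the
automorphism $\nu$ conjugates each $B_{j,e}$ by $b_0\dots b_{e-1}$ and sends
$t^p$ to $b_0\dots b_{p-1}t^p$. The element $b_{p-1}$ appears only in the last
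formula. So if $\rho$ is the constant gate $s\in\SL(V)$ of $B_{u,p-1}$ then
$\rho\nu\rho^{-1}=\nu'\nu$, where $\nu'$ is the constant gate
$t^p\mapsto(sb-b)_{p-1}t^p$ of $H'$. Hence $\nu'$ is admissible. The vectors
$sb-b$ span $V$, so all translation gates of the left block are admissible. On
the right, $t\mapsto tb$ conjugates $B_{j,e}$ by $b_1\dots b_e$ and sends $t^p$
to $b_1\dots b_{p-1}t^pb_0$. The same argument applies with $B_{u,0}$.

If $\rho$ is the constant gate $s$ of a finite factor $B_{j,e}$ then
$\pi_j\circ\rho-\pi_j=(s-1)\pi_{j,e}$ on $H'$. The left side vanishes on $K$
for all $s\in\SL(V)$. This gives (G3).
\end{proof}

\begin{lemma}\label{sub4}
$H'$ satisfies (G1).
\end{lemma}

\begin{proof}
Fix a finite factor $B=B_{v,e}$ and a factor $B'$ of $H'$ remote from it. Let
$L$ be the set of homomorphisms $H'\to\bF_p$ that are available for $(B,G)$.
By Lemma \ref{gate2}, $L$ is a vector space, and it suffices to show that $L$
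contains all homomorphisms that vanish on every factor other than $B'$.

Suppose first that $B'=B_{j,e'}$ is finite. Then it is enough to find one
$\lambda\in L$ that is nontrivial on $B'$. Indeed, by Lemmas \ref{gate3} and
\ref{sub3}, $L$ then contains $\lambda\circ\rho-\lambda$ for all constant
gates $\rho$ of $B'$, and these differences span the required space.

If $B_j$ is remote from $B_v$ in $H$ then the restriction of $\ell\pi_j$ lies
in $L$ by Lemma \ref{sub2}, and we are done.

Assume that $B_j$ is equal or adjacent to $B_v$. As $B'$ is remote from $B$,
neither $B_j$ nor $B_v$ is adjacent to $B_w$, and $e'\ne e$. Choose a linear
form $\beta_0$ on $E_w$ with $\beta_0(e-e')\ne0$. Put $\alpha=\ell\pi_j$ and
$\beta=\beta_0\pi_w$. Next we choose a block $P\supset B_w$ of $H$, its finite
factor $B_u$, a vector $b\ne0$, and an automorphism $\eta$ of $P$ of order
$p$.
\begin{itemize}
\item If $B_w$ is finite, take $P=B_u=B_w$, any $b\ne0$ with $\beta_0(b)=0$,
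and the transvection $\eta(y)=y+\beta_0(y)b$.
\item If $B_w$ is cyclic, take a factor $B_u$ attached to it with $u\ne v,j$,
the block $P=B_u*B_w$, and the translation $\eta$ by any $b\ne0$. Such a
factor exists. For $j=v$ there are two to choose from. For $j\ne v$ each of
$B_j$, $B_v$ has a neighbor not adjacent to $B_w$, so neither is attached to
$B_w$.
\end{itemize}
Let $\mu=\mu_0\pi_u$, where $\mu_0$ is a linear form with $\mu_0(b)=1$. In
both cases $B_j$ is remote from $P$, the factor $B_u$ is remote from $B_v$,
and
$$
\mu(\eta^c(y))=\mu(y)+c\,\beta(y)\qquad(y\in P,\ c\in\bF_p).
$$
The gate $\gamma$ of $P$ with the control $x\mapsto\eta^{\alpha(x)}$ is
admissible by (G1) or Lemma \ref{gate4}. The function $f=\mu\circ\gamma-\mu$
on $H$ is given by
$$
f(y_1\dots y_n)=\sum_{i<i'}\alpha(y_i)\beta(y_{i'}).
$$
It is a control for $(B_v,G)$: condition (C1) holds because $B_w$ is remote
from $B_v$, and (C2) holds because $G$ preserves $\ell$. For the latter reason
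the control of $\gamma$ also satisfies (C2) for $(B_v,G)$. Since $\mu$ is
available for $(B_v,G)$, Lemmas \ref{gate3} and \ref{gate2} show that $f$ is
available.

Now let $x\in H'$. In the word for $xr_e$, a syllable of $x$ from $B_{j,e''}$
gives a syllable from $B_j$, and the values of $\beta$ after it add up to
$\beta_0(e-e'')$. Therefore
$$
f(xr_e)=\sum_{e''\in E_w}\beta_0(e-e'')\,\ell(\pi_{j,e''}(x)).
$$
This is a homomorphism of $H'$ that is nontrivial on $B'$. It lies in $L$ by
Lemma \ref{sub2}. The case of finite $B'$ is complete.

Finally, suppose $B'$ is cyclic. Choose a factor $B''\ne B$ attached to it.
Then $B''$ is remote from $B$. By the above, $L$ contains the homomorphism
$\lambda$ that equals $\ell$ on $B''$ and vanishes on the other factors. Let
$\nu$ be the constant gate of $B''*B'$ given by a translation $b$ with
$\ell(b)=1$. By Lemmas \ref{gate3} and \ref{sub3},
$\lambda\circ\nu-\lambda\in L$. This is the projection corresponding to $B'$.
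\end{proof}

\begin{proofof}{Proposition \ref{sub1}}
For a good subgroup $H$ let $I$ be the augmentation ideal of the completed
group algebra $\bF_p[[\wh H]]$. Its closed powers $I^n$ have zero
intersection. The graded algebra $R(H)=\bigoplus_{n\ge0}I^n/I^{n+1}$ depends
functorially on $H$ and is generated by
$I/I^2\cong H/[H,H]H^p=\bigoplus_iE_i$ (see \cite{DDMS}). Thus identities
between induced homomorphisms can be checked in degree one.

The {\em degree\/} of $\kappa\in\wh H\setminus\{1\}$ is the largest $n\ge1$
such that $\kappa-1\in I^n$. Its {\em leading form\/} $\kappa_H\ne0$ is the
class of $\kappa-1$ in $I^n/I^{n+1}$. Let $\varepsilon_i$ be the endomorphism
of $R(H)$ induced by the retraction of $H$ that kills $B_i$ and fixes the
other factors. We say that $B_i$ {\em occurs\/} in $\kappa$ if
$\varepsilon_i(\kappa_H)\ne\kappa_H$. Some factor occurs in $\kappa$, since
the product of all $\varepsilon_i$ vanishes in positive degrees.

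Assume $K\ne1$. Call a pair $(H,\kappa)$, with $H$ good and
$1\ne\kappa\in K$, {\em minimal\/} if the degree of $\kappa$ in $\wh H$ is the
least possible. Take a minimal pair. Let $B_w$ be any cyclic or unattached
finite factor and $H'=\ker\pi_w$. By Lemmas \ref{sub3} and \ref{sub4}, $H'$ is
good. The degree of $\kappa$ in $\wh{H'}$ does not exceed its degree in
$\wh H$. Hence $(H',\kappa)$ is minimal as well, and the homomorphism
$\iota:R(H')\to R(H)$ induced by inclusion sends $\kappa_{H'}$ to $\kappa_H$.
The image of $H'$ in $\bigoplus_iE_i$ has zero component in $E_w$, so
$\varepsilon_w\iota=\iota$. It follows that $B_w$ does not occur in $\kappa$.
Thus {\em for every minimal pair, only attached finite factors occur}.

Let $B_u$ occur in $\kappa$, and now let $B_w$ be the cyclic factor to which
it is attached. We have
$\iota\circ\prod_e\varepsilon_{u,e}=\varepsilon_u\circ\iota$. Therefore one of
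the $p$ factors $B_{u,e}$ of $H'$ occurs in $\kappa$. Conjugation by $t_w$
induces an automorphism $T$ of $R(H')$, and
$T\varepsilon_{u,e}=\varepsilon_{u,e+1}T$ for $e\in\bF_p$. So each of the
factors $B_{u,e}$ occurs in some conjugate $t_w^i\kappa t_w^{-i}\in K$, which
forms a minimal pair with $H'$. But only one of these $p\ge2$ factors is
attached in $H'$. This contradiction shows that $K=1$.
\end{proofof}

\begin{proofof}{Theorem \ref{main1}}
The automaton $A$ of Section \ref{auto} is bireversible and has $p^k$ states
and $p^{kp+1}$ letters. By Lemma \ref{auto1}, $G(A)$ is transitive on $X$. By
Propositions \ref{auto2} and \ref{sub1}, the action of the free pro-$p$ group
$\wh F$ on $X^*$ is continuous and faithful. Since $\wh F$ is compact, its
image is $\overline{G(A)}$. The basis elements $x_a$ act as the states of $A$.
\end{proofof}

\begin{proofof}{Theorem \ref{main3}}
Combine Propositions \ref{auto3} and \ref{sub1}.
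\end{proofof}

\begin{proofof}{Corollary \ref{main2}}
Let $\Gamma$ be the group with the generators $Q\cup X$ and the relations
$q\,\psi(q,\xi)=\xi\,\phi(q,\xi)$, where $A=(Q,X,\phi,\psi)$ is the automaton
of Theorem \ref{main1}. As $A$ is bireversible, the universal cover of the
presentation complex is a product $T_1\times T_2$ of regular trees of degrees
$2|Q|$ and $2|X|$ \cite{GM}. So $\Gamma$ is a torsion-free cocompact lattice.
The vertices of $T_2$ are the cosets of $F=\langle Q\rangle$. The cosets $wF$,
$w\in X^*$, are distinct, and $y^{-1}wF=w^yF$ for $y\in F$.

By (\ref{eq2}), $\Gamma$ is generated by $F$ and the letter $\xi(1)$, which
conjugates $F_1$ onto $g(F_1)$. Both subgroups are open in $F$. It follows by
induction on the length of $\gamma\in\Gamma$ that $F\cap\gamma F\gamma^{-1}$ is
open in $F$. Hence the action of $F$ on $T_2$ extends continuously to $\wh F$,
and this extension is faithful by Theorem \ref{main1}. Vertex stabilizers are
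open in $\Aut(T_2)$. So the stabilizer of the vertex $F$ in the closure of the
projection of $\Gamma$ is the closure of the image of $F$, that is, $\wh F$.
In particular, the projection is not discrete, which means that $\Gamma$ is
irreducible.
\end{proofof}

\end{document}
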